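\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Extension theorems beyond the $L^2$ endpoint]{Extension theorems for spheres over finite fields beyond the $L^2$ endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the extension operator for spheres of nonzero radius in $\F^d$. In even dimensions the best known estimate is the sharp $L^2\to L^{2+4/d}$ theorem of Pham and Xue. For every $d\ge6$ we go below this exponent, proving an $L^r\to L^r$ estimate for $r\ge 2+4/(d+c\log d)$. We also disprove the conjecture of Iosevich and Koh on the full range of exponents, in every even dimension $d\ge4$. For large even $d$, our new necessary condition is nearly sufficient in the new range of $r$. The proofs study the additive structure of the level sets of the extension.
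\end{abstract}

\maketitle

\section{Introduction}
Stein's extension problem asks for the $L^p\to L^r$ bounds satisfied by Fourier transforms of densities on a hypersurface in $\mathbb R^d$. Its finite field version was introduced by Mockenhaupt and Tao \cite{MT04}. For spheres, Iosevich and Koh obtained the Tomas--Stein estimate $L^2\to L^{(2d+2)/(d-1)}$ in \cite{IK08}. In \cite{IK10} they showed that more is true in even dimensions $d\ge4$, by proving an $L^p\to L^4$ estimate for $p>\frac{12d-8}{9d-12}$. The sharp range $p\ge\frac{4d}{3d-2}$ was found by Iosevich, Koh, Lee, Pham and Shen \cite{IKLPS}. For $L^4$ estimates in odd dimensions, see \cite{KPV,PX2}. Recently Pham and Xue \cite{PX1} proved the sharp $L^2\to L^{2+4/d}$ estimate in all even dimensions, which contains the earlier even-dimensional results. To our knowledge, no estimate with $r<2+4/d$ was known for spheres, even with $p=\infty$. The aim of this paper is to prove such estimates.

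We first fix the notation. Let $q$ be an odd prime power and $\chi$ a nontrivial additive character of $\F$. Put $N=q^d$ and $Q(x)=x\cdot x$ for $x\in\F^d$. For $j\in\F^*$ let
\[S=S_j=\{\xi\in\F^d:Q(\xi)=j\},\]
and let $d\sigma$ be the uniform probability measure on $S$. Norms, inner products and convolutions on $\F^d$ are taken with counting measure. We write
\[\widehat g(\xi)=\sum_{x}g(x)\chi(-x\cdot\xi),\qquad
\widehat{fd\sigma}(x)=\frac1{|S|}\sum_{\xi\in S}f(\xi)\chi(-x\cdot\xi).\]
The best constant in
\[\|\widehat{fd\sigma}\|_{r}\le C\|f\|_{L^p(S,d\sigma)}\]
is denoted by $R^*(p\to r)$. Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $d,p,r$, but not on $q$ or $j$. Bounded values of $q$ are harmless, so we always assume that $q$ is large in terms of $d$. In this notation, \cite[Theorem 1.1]{PX1} states that
\begin{equation}\label{PX}
R^*(2\to 2+4/d)\lesssim1\qquad\text{for even }d.
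\end{equation}

\subsection{Statement of the main results}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for every $d\ge6$,
\[R^*(p\to r)\lesssim1\qquad\text{whenever}\qquad p,r\ \ge\ r_d:=2+\frac4{d+c\log d}.\]
\end{theorem}

The dimension may be even or odd, and the field and the nonzero radius are arbitrary. The proof does not use \eqref{PX}.

Our second theorem concerns the best exponent $p$. Put
\[\ell_b(p,r)=(d+2)\Big(\frac12-\frac1r\Big)+b\Big(\frac12-\frac1p\Big).\]
For even $d$, Iosevich and Koh \cite[Section 2]{IK10} conjectured that $R^*(p\to r)\lesssim1$ whenever $r\ge\frac{2d}{d-1}$ and $r\ge\frac{p(d+2)}{(p-1)d}$; see also \cite{KPV}. The second condition is the same as $\ell_d(p,r)\ge1$.

\begin{theorem}\label{second}
Let $d\ge4$ be even.
\begin{enumerate}
\item[(i)] If $R^*(p\to r)\lesssim1$, then $\ell_{d-2}(p,r)\ge1$. Hence the conjecture fails for every $r$ with $\frac{2d}{d-1}\le r<2+\frac4d$.
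\item[(ii)] If $d$ is larger than an absolute constant, $r_d\le r\le2+\frac4d$ and $\ell_{d-2-2\sqrt d}(p,r)>1$, then $R^*(p\to r)\lesssim1$.
\end{enumerate}
\end{theorem}

In the range of (ii), this determines the optimal value of $p-2$ up to a factor $1+O(d^{-1/2})$.

\begin{remark}
The natural corrected conjecture in even dimensions is that the three conditions $r\ge\frac{2d}{d-1}$, $\ell_d\ge1$ and $\ell_{d-2}\ge1$ are sufficient. By \eqref{PX} and interpolation, this is equivalent to $R^*(\frac{2d}{d-1}\to\frac{2d}{d-1})\lesssim1$. We do not prove this conjecture, and for $d=4$ we obtain no estimate with $r<3$. The constant $c$ is effective but small.
\end{remark}

The closest earlier work in spirit is that of Lewko \cite{Le}, who used Kakeya estimates to pass the sharp $L^2$ exponent for certain paraboloids in odd dimensions. As in \cite{MT04,Le}, we bound the $L^4$ norm of a convolution by the additive energy of a set in physical space. Those papers slice the set by hyperplanes, a device tied to the paraboloid. Here we use neither slicing nor Kakeya estimates. We show that a small set which carries much of the mass of $|\widehat{fd\sigma}|^2$ has large additive energy, and that this cannot happen when $f$ is spread over the sphere.

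\subsection{Outline of the paper}
Section \ref{nec} proves Theorem \ref{second}(i). Section \ref{sums} collects the consequences of Gauss and Kloosterman sums that we need. In Section \ref{over} we reduce the positive results to two theorems on level sets. The first is proved in Sections \ref{energy} and \ref{incid}, and gives a fixed gain for all $d\ge6$. The second is proved in Section \ref{high}, and gives the factor $\log d$.

\section{A new necessary condition for $R^*(p\to r)\lesssim1$}\label{nec}
The conjecture in \cite{IK10} comes from testing on affine subspaces contained in $S$. We test instead on sections of $S$ which are unions of such subspaces.

\begin{lemma}\label{example}
Let $k$ be an integer with $0\le k\le\frac{d-2}2$. If $R^*(p\to r)\lesssim1$, then
\[(d-k)\Big(\frac12-\frac1r\Big)+k\Big(\frac12-\frac1p\Big)\ge\frac12.\]
\end{lemma}
\begin{proof}
We know from \cite{MT04} that $r\ge\frac{2d}{d-1}>2$. Choose a subspace $W$ of dimension $k$ on which $Q$ vanishes, and let $f=\one_{S\cap W^\perp}$. The form $Q$ descends to a nondegenerate form on $W^\perp/W$, which has dimension $d-2k\ge2$. Thus $S\cap W^\perp$ is a union of cosets of $W$ and has $\approx q^{d-k-1}$ points. In particular $\|f\|_{L^p(S,d\sigma)}\approx q^{-k/p}$, and $\|\widehat{fd\sigma}\|_2\approx q^{(1-k)/2}$ by Plancherel's theorem. Since $f$ is $W$-invariant, $\widehat{fd\sigma}$ is supported on $W^\perp$. H\"older's inequality now gives
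\[\|\widehat{fd\sigma}\|_r\gtrsim q^{\frac{1-k}2-(d-k)(\frac12-\frac1r)},\]
and the lemma follows.
\end{proof}

Taking $k=\frac{d-2}2$ gives $\ell_{d-2}(p,r)\ge1$. If $\frac{2d}{d-1}\le r<2+\frac4d$ and $\ell_d(p,r)=1$, then $p>2$, so $\ell_{d-2}(p,r)<1$. This proves Theorem \ref{second}(i).

\section{Consequences of the classical exponential sums}\label{sums}
From now on $d\ge6$. For $\lambda\ne0$, the evaluation of Gauss sums (see \cite{LN97}) gives
\begin{equation}\label{gauss}
\sum_x\chi(\lambda Q(x)+x\cdot y)=\epsilon_\lambda N^{1/2}\chi(-Q(y)/4\lambda),
\end{equation}
where $|\epsilon_1|=1$ and $\epsilon_\lambda/\epsilon_1$ is the $d$-th power of the quadratic character of $\lambda$. Let $\cP$ be the Fourier multiplier with symbol $\one_S$; it is an orthogonal projection. Writing $\one_S=q^{-1}\sum_t\chi(t(Q-j))$ and using \eqref{gauss}, we find
\[\cP=q^{-1}I+\cT,\qquad \cT=q^{-1}\sum_{\lambda\ne0}U_\lambda.\]
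Here $U_\lambda$ is unitary, and its kernel is a unimodular constant times $N^{-1/2}\chi(\lambda Q(x-y))$. Since $j\ne0$, the bounds for Gauss, Kloosterman and Sali\'e sums \cite{We48} show that the kernel of $\cT$ satisfies
\begin{equation}\label{kernel}
|\cT(x,y)|\le2q^{-(d+1)/2}\qquad\text{for all }x,y.
\end{equation}

For $y\ne0$ let $H_y=\{\xi:2\xi\cdot y+Q(y)=0\}$. If $\xi\in S$, then $\xi+y\in S$ exactly when $\xi\in H_y$. Put $[y,y']=4y\cdot y'-Q(y)Q(y')/j$.

\begin{lemma}\label{sections}
Let $y_1,\dots,y_k$ be linearly independent, with $k\le3$. If $k=3$, assume that the matrix $([y_i,y_{i'}])$ has rank at least two. Then
\[|S\cap H_{y_1}\cap\dots\cap H_{y_k}|=q^{d-1-k}\big(1+O(q^{-1})\big).\]
\end{lemma}
\begin{proof}
Give $\F^{d+1}$ the form $Q(\xi)-js^2$. The vectors $(2y_i,-Q(y_i)/j)$ have Gram matrix $([y_i,y_{i'}])$, of rank $k'$, say. Let $V$ be their orthogonal complement and $m=\dim V=d+1-k$. We are counting the zeros of the form on $V$ which have $s=1$. The form has rank $d+1-2k+k'\ge3$ on $V$, so it has $q^{m-1}+O(q^{m-2})$ zeros there. As the $y_i$ are independent, $s=0$ defines a hyperplane in $V$. The form has positive rank on this hyperplane, and so has $O(q^{m-2})$ zeros on it. Subtract, and divide by $q-1$.
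\end{proof}

A \emph{wave} with spectrum $F\subset S$ is a function
\[u(x)=(N|F|)^{-1/2}\sum_{\xi}f(\xi)\chi(x\cdot\xi),\qquad |f|=\one_F.\]
We call it \emph{flat} if $F=S$. Then $w=|u|^2$ is a probability measure, and we write $w(X)=\sum_{x\in X}w(x)$. The translates $u_a=u(\cdot+a)$ are waves with the same spectrum. Since $\cP u=u$, every function $g$ satisfies
\begin{equation}\label{key}
|\ip gu|^2\le\ip{\cP g}g=q^{-1}\|g\|_2^2+\ip{\cT g}g.
\end{equation}
Taking $g=\one_Xu$ and using \eqref{kernel}, we recover the Tomas--Stein bound
\begin{equation}\label{ST}
w(X)\le q^{-1}+2|X|q^{-(d+1)/2}.
\end{equation}

We use Bessel's inequality in the following form: if the Gram matrix of vectors $v_i$ has absolute row sums at most $C$, then $\sum_i|\ip v{v_i}|^2\le C\|v\|^2$. We write $\tilde x=(x,Q(x))\in\F^{d+1}$, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{waves}
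Let $u$ be a flat wave.
\begin{enumerate}
\item[(a)] $|\widehat w(\zeta)|\lesssim q^{-1}$ for $\zeta\ne0$. Hence $w(\Pi)\lesssim q^{-1}$ for every affine hyperplane $\Pi$.
\item[(b)] $\sum_{\lambda\ne0}|\sum_xw(x)\chi(\lambda v\cdot\tilde x)|^2\lesssim1$ for every nonzero $v\in\F^{d+1}$.
\item[(c)] For every operator $B$ and every $X\subset\F^d$,
\[\sum_{a\in X}|\ip{Bu_a}{u_a}|^2\lesssim(1+|X|q^{1-d})\|B\|_{HS}^2.\]
\end{enumerate}
For a wave with arbitrary spectrum $F$, the sum in {\rm(c)} is at most $N|F|^{-1}\|B\|_{HS}^2$.
\end{lemma}
\begin{proof}
We have $|\widehat w(\zeta)|\le|S\cap H_\zeta|/|S|$, so (a) follows from Lemma \ref{sections}.

If the last coordinate of $v$ is zero, (b) follows from (a). Otherwise, after translating $u$ and rescaling $\lambda$, we may replace $v\cdot\tilde x$ by $Q(x)$. By \eqref{gauss} and the identity $Q(\xi-\xi')=2j-2\xi\cdot\xi'$ on $S\times S$,
\[\Big|\sum_xw(x)\chi(\lambda Q(x))\Big|^2=\frac1{|S|}\Big|\sum_{\xi\in S}\overline{f(\xi)}\,u(\xi/2\lambda)\Big|^2\le w\big((2\lambda)^{-1}S\big).\]
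No point lies in more than two of the sets $(2\lambda)^{-1}S$, which proves (b).

For the last two claims, apply Bessel's inequality to the projections onto the $u_a$, whose Hilbert--Schmidt inner products are $|\ip{u_a}{u_b}|^2$. For a flat wave these are $O(q^{1-d})$ when $a\ne b$, by \eqref{kernel}. For any wave their sum over all $b$ is $N/|F|$, by Plancherel's theorem.
\end{proof}

\section{Overview of the proofs of Theorems \ref{main} and \ref{second}}\label{over}
A nonempty set $E$ is a \emph{$\delta$-level set} of a wave $u$ if
\[\delta/M\le w\le2\delta/M\quad\text{on }E,\qquad\text{where }M=|E|.\]
The size corresponding to the exponent $2+4/d$ is $M_0=q^{(d+2)/2}$. We shall see in Lemma \ref{En} that the level sets of a flat wave satisfy
\begin{equation}\label{basic}
\delta\lesssim q^{-1}+(M/M_0)^{1/3}.
\end{equation}
The following two theorems go past $M_0$.

\begin{theorem}\label{Low}
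There is an absolute constant $c_1>0$ such that, for $d\ge6$ and large $q$, a flat wave has no $\delta$-level set with $\delta\ge q^{-c_1}$ and $M\le q^{c_1}M_0$.
\end{theorem}

\begin{theorem}\label{High}
There is an absolute constant $C_1\ge2$ such that, for every integer $k\ge1$ and large $q$, a wave with $|F|\ge q^{d/2+C_1^k}$ has no $\delta$-level set with $\delta\ge q^{-1/10}$ and $M\le q^{d/2+k}$.
\end{theorem}

Let us deduce the main results from these statements. Let $k$ be the largest integer with $C_1^k\le\sqrt d$. Fix a large absolute constant $d_0$, and then a small $c>0$, so that $s=c\log d$ satisfies $s\le k-1$ for $d\ge d_0$ and $s\le c_1$ for $d<d_0$. Define $\rho$ by $1/\rho=\frac{d+2}2+s$. Call $F$ \emph{large} if $F=S$, or if $d\ge d_0$ and $|F|\ge q^{d/2+\sqrt d}$.

We claim that the level sets of a wave with large spectrum satisfy
\begin{equation}\label{weak}
q\delta\lesssim M^\rho.
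\end{equation}
This is clear if $M\ge q^{1/\rho}$ or if $\delta\lesssim q^{-1}$, so suppose that neither holds. If $d<d_0$, then $\delta\le q^{-c_1}$ by Theorem \ref{Low}. Taking a weighted geometric mean with \eqref{basic}, we get
\[q\delta\lesssim q(M/M_0)^\rho q^{-c_1(1-3\rho)}=M^\rho q^{\rho(s-c_1(1/\rho-3))}\le M^\rho.\]
If $d\ge d_0$, then $\delta\le q^{-1/10}$ by Theorem \ref{High}. In the same way, \eqref{ST} gives $q\delta\lesssim M^\rho q^{\rho(s+1/2)-(1-\rho)/10}\le M^\rho$. This proves \eqref{weak}.

Applied to $\{t\le qw<2t\}$, the bound \eqref{weak} shows that this set has $O(t^{-1/(1-\rho)})$ points. Also $qw\lesssim1$ and $|\widehat{fd\sigma}(-x)|^2\approx\sigma(F)\,qw(x)$. Summing over dyadic $t$, we obtain
\begin{equation}\label{large}
\|\widehat{fd\sigma}\|_r\lesssim\sigma(F)^{1/2}\qquad\text{for }F\text{ large},\quad r>\frac2{1-\rho}=2+\frac4{d+2s}.
\end{equation}
This holds for $|f|=\one_F$, and hence by convexity for $|f|\le\one_F$.

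We shall also use a standard fact. If $\|\widehat{fd\sigma}\|_r\lesssim\sigma(F)^{1/p_0}$ for all $F\subset S$ and all $|f|\le\one_F$, then $R^*(p\to r)\lesssim1$ for $p>p_0$. To see this, split a function of $L^p$ norm one over the sets $\{|f|\le1\}$ and $\{2^i<|f|\le2^{i+1}\}$, and note that $\sum_{i\ge0}2^{i(1-p/p_0)}$ converges.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$ with $2+4/(d+2s)<r<r_d$. We use random rotations, as in the Nikishin--Pisier factorization applied in \cite{Bo91}. Let $|f|\le\one_F$ with $F\ne\emptyset$, and put $m=\lfloor1/\sigma(F)\rfloor$. Let $\theta_1,\dots,\theta_m$ be independent uniform elements of the orthogonal group of $Q$, which is transitive on $S$ by Witt's theorem. The functions
\[f_i=(f\circ\theta_i)\prod_{i'\ne i}(1-\one_F\circ\theta_{i'})\]
have disjoint supports. Apply \eqref{large} with $F=S$ to $\sum\pm f_i$ and average over the signs. Since $r\ge2$, this gives $\sum_i\|\widehat{f_id\sigma}\|_r^r\lesssim1$. The conditional expectation of $f_i$ given $\theta_i$ is $(1-\sigma(F))^{m-1}f\circ\theta_i$, and the scalar factor is at least $1/e$. By Jensen's inequality, $m\|\widehat{fd\sigma}\|_r^r\lesssim1$. The standard fact with $p_0=r$ gives $R^*(r_d\to r)\lesssim1$, and the theorem follows from the nesting of norms.
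\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(ii)]
Let $d\ge d_0$ and $\vartheta=1-(d+2)(\frac12-\frac1r)\ge0$. Define $p_0\ge2$ by $\frac12-\frac1{p_0}=\vartheta/(d-2-2\sqrt d)$, so that the hypothesis reads $p>p_0$. Let $|f|\le\one_F$. If $F$ is not large, then $\sigma(F)\lesssim q^{-(d-2-2\sqrt d)/2}$. Interpolating \eqref{PX} with Plancherel's theorem, we get
\[\|\widehat{fd\sigma}\|_r\lesssim q^{\vartheta/2}\sigma(F)^{1/2}\lesssim\sigma(F)^{1/p_0}.\]
If $F$ is large, the same bound follows from \eqref{large}. Now apply the standard fact.
\end{proof}

\section{Estimating additive energy and dot products}\label{energy}
Let $E$ be a $\delta$-level set and $\tilde E=\{\tilde x:x\in E\}$. For $a\in\F^d$ and $z\in\F^{d+1}$ define
\[\gamma(a)=\frac{|E\cap(E+a)|}M,\qquad\tilde\gamma(z)=\frac{|\tilde E\cap(\tilde E+z)|}M,\qquad\bar\gamma(z)=\frac1{q-1}\sum_{\lambda\ne0}\tilde\gamma(\lambda z).\]
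The additive energy of $E$ is $M^2\|\gamma\|_2^2$. Since $\gamma(a)=\sum_t\tilde\gamma(a,t)$, we have $\|\bar\gamma\|_2\le\|\tilde\gamma\|_2\le\|\gamma\|_2$.

\begin{lemma}\label{En}
If $\delta\ge2/q$, then $\|\bar\gamma\|_2^2\gtrsim\delta^4N/M$. If the wave is flat, then
\[\|\gamma\|_2^2\lesssim\delta^{-2}(M/q^2+M^2/N),\]
and \eqref{basic} holds.
\end{lemma}
\begin{proof}
Let $g=\one_Eu$ and $\Omega=(q-1)^{-1}\sum_{\lambda\ne0}|U_\lambda g|^2$, so that $\Omega\ge|\cT g|^2$. By \eqref{key}, $\ip{\cT g}g\ge w(E)^2/2$. The Cauchy--Schwarz inequality gives first $\sum_E\Omega\gtrsim\delta^3$, and then $\|\Omega\|_2^2\gtrsim\delta^6/M$.

On the other hand, with $v_x=(-2x,1)$ we have
\[N|U_\lambda g(x)|^2=\sum_zh(z)\chi(\lambda v_x\cdot z),\qquad h(z)=\sum_{\tilde y-\tilde y'=z}g(y)\overline{g(y')},\]
and $|h|\le2\delta\tilde\gamma$. Let $h_0(z)$ be the average of $h(\lambda z)$ over $\lambda\neq0$. Then $|h_0|\le2\delta\bar\gamma$, and $N\Omega(x)=\widehat{h_0}(tv_x)$ for every $t\ne0$. The vectors $tv_x$ are distinct, so Plancherel's theorem in $\F^{d+1}$ yields
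\[(q-1)N^2\|\Omega\|_2^2\le4qN\delta^2\|\bar\gamma\|_2^2.\]
This proves the first claim.

Now let $u$ be flat. The function $a\mapsto w(E+a)$ has mean $M/N$, and Lemma \ref{waves}(a) gives $\sum_a(w(E+a)-M/N)^2\lesssim M/q^2$. Since $\delta\gamma(a)\le w(E+a)$, the second claim follows. For $\delta\geq 2/q$ the two claims give $\delta^6\lesssim(M/M_0)^2+M^3/N^2$. As $N^2\ge M_0^3$ for $d\ge6$, and \eqref{basic} is trivial for $M\ge M_0$, we obtain \eqref{basic}.
\end{proof}

For the rest of this section and all of the next, suppose that $u$ is flat and that
\[\delta\ge L^{-1},\qquad M\le LM_0,\qquad\text{where }1\le L\le q^{1/10}.\]
We write $X\preceq Y$, or $Y\succeq X$, if $X\lesssim L^CY$ with an absolute constant $C$. We shall prove that
\begin{equation}\label{goal}
1\preceq q^{-1/40}.
\end{equation}
This is false for $L=q^{c_1}$ if $c_1$ is small and $q$ is large, so Theorem \ref{Low} will follow.

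Put $A=q^{(d-2)/2}$. Then $A=M_0/q^2=N/M_0\ge q^2$, and Lemma \ref{En} gives
\begin{equation}\label{sizes}
M_0\preceq M\preceq M_0,\qquad A\preceq\|\bar\gamma\|_2^2\le\|\gamma\|_2^2\preceq A.
\end{equation}

\begin{lemma}\label{third}
We have $\|\gamma\|_4^4\le\|\gamma\|_3^3\preceq A/q$.
\end{lemma}
\begin{proof}
The first inequality holds because $\gamma\le1$. Let $X=\{a:w(E+a)\ge2/q\}$. Outside $X$ we have $\gamma\preceq q^{-1}$, so these points contribute $\preceq A/q$. Also $|X|\le qM\preceq q^{d-1}$.

The operators $\cP\one_E\cP$ and $\one_E\cP\one_E=q^{-1}\one_E+\one_E\cT\one_E$ have the same nonzero eigenvalues. Hence the positive part $B$ of $\cP\one_E\cP-q^{-1}I$ satisfies
\[\|B\|_{HS}\le\|\one_E\cT\one_E\|_{HS}\preceq q^{1/2},\]
by \eqref{kernel}. Moreover $w(E+a)=\ip{\cP\one_E\cP u_a}{u_a}\le q^{-1}+\ip{Bu_a}{u_a}$. Thus $\delta\gamma(a)\le2\ip{Bu_a}{u_a}$ on $X$, and Lemma \ref{waves}(c) gives $\sum_X\gamma^3\le\sum_X\gamma^2\preceq q\le A/q$.
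\end{proof}

The function $\pi=\widehat\gamma/N=|\widehat{\one_E}|^2/(NM)$ is a probability measure, and
\begin{equation}\label{pi2}
\|\pi\|_2^2=\|\gamma\|_2^2/N\preceq1/M_0.
\end{equation}
By Fourier inversion, H\"older's inequality, \eqref{sizes} and Lemma \ref{third},
\begin{multline}\label{pi3}
\sum_{a,b}\pi(a)\pi(b)\pi(ta+t'b)=\frac1N\sum_x\gamma(x)\gamma(tx)\gamma(t'x)\\
\preceq\begin{cases}1/(qM_0)&\text{if }tt'\ne0,\\ 1/M_0&\text{if exactly one of }t,t'\text{ is zero}.\end{cases}
\end{multline}

Call a pair $(a,b)$, with sum $\eta=a+b$, \emph{regular} if the three quantities
\[Q(a)Q(b)-(a\cdot b)^2,\qquad Q(\eta),\qquad[a,a][\eta,\eta]-[a,\eta]^2\]
are nonzero. A regular pair spans a plane on which $Q$ is nondegenerate.

\begin{lemma}\label{dot}
The pairs which are not regular have $\pi\times\pi$ measure $\preceq q^{-1/2}$.
\end{lemma}
\begin{proof}
Write $\alpha=Q(a)$, $\alpha'=Q(b)$ and $t=a\cdot b$. The third quantity equals
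\[16(\alpha\alpha'-t^2)-4j^{-1}\alpha\alpha'(\alpha+\alpha'+2t).\]
So for given $\alpha,\alpha'$, at most five values of $t$ are excluded. Let $\pi_\alpha=\pi\one_{\{Q=\alpha\}}$. The pairs with given $\alpha,\alpha',t$ have measure at most
\[q^{-1}\|\pi_\alpha\|_1\|\pi_{\alpha'}\|_1+q^{-1}\sum_{\lambda\ne0}\sum_a\pi_\alpha(a)|\widehat{\pi_{\alpha'}}(\lambda a)|.\]
If $\alpha\ne0$, the map $(\lambda,a)\mapsto\lambda a$ is at most two-to-one on $\F^*\times\{Q=\alpha\}$. By Cauchy--Schwarz and Plancherel, the last term is then at most $(2N/q)^{1/2}\|\pi_\alpha\|_2\|\pi_{\alpha'}\|_2$. The case $\alpha'\ne0$ is symmetric. If $\alpha=\alpha'=0$, the last term is at most $N^{1/2}\|\pi\|_2^2$. Summing over $\alpha,\alpha'$ gives $O(q^{-1}+(qN)^{1/2}\|\pi\|_2^2)$, and we conclude by \eqref{pi2}.
\end{proof}

\section{Incidence theorems}\label{incid}
We keep the assumptions of the previous section. Recall that $|f|=\one_S$, and define
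\[\varphi(a,b)=\frac{q^2}{|S|}\sum_\xi f(\xi)\overline{f(\xi+a+b)}\big(\one_S(\xi+a)-q^{-1}\big).\]
If $a,b$ are linearly independent, then $|\varphi(a,b)|\lesssim1$ by Lemma \ref{sections}. The next theorem saves a power of $q$ on average, by counting incidences between points and circles.

\begin{theorem}\label{inc}
$\displaystyle\sum_{a,b\ne0}\pi(a)\pi(b)|\varphi(a,b)|\preceq q^{-1/10}$.
\end{theorem}
\begin{proof}
Set $\eps=q^{-1/10}$, $\theta=1/(\eps M_0)$ and $\tau=q^{1/2}\theta$. Linearly dependent pairs of nonzero vectors have measure at most $q\|\pi\|_2^2\preceq q^{-3}$. Since $|\varphi|\le q^2$, they may be ignored. We may also ignore irregular pairs, by Lemma \ref{dot}. By \eqref{pi2}, the set $\{\pi>\theta\}$ has measure $\preceq\eps$. Let $\mu$ be the restriction of $\pi$ to the nonzero points where $\pi\le\theta$. It remains to show that the regular pairs with $|\varphi|\ge\eps$ have $\mu\times\mu$ measure $\preceq\eps$.

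Give a regular pair the \emph{label} $(\eta,P,l)$. Here $\eta=a+b$, $P=\spn(a,b)$, and $l$ is the linear form on $P$ with $l(a)=Q(a)$ and $l(\eta)=Q(\eta)$. Then
\[H_a\cap H_\eta=\{\xi:2\xi\cdot y=-l(y)\text{ for all }y\in P\}.\]
So the function $\psi=\one_{S\cap H_a\cap H_\eta}-q^{-1}\one_{S\cap H_\eta}$ depends only on the label. The same is true of
\[\varphi(a,b)=q^2|S|^{-1}\ip{f\,\overline{f(\cdot+\eta)}}{\psi}.\]
Call a label \emph{bad} if $|\varphi|\ge\eps$.

\smallskip\noindent\emph{There are few bad labels.}
Fix $\eta$, and suppose that it occurs in $m$ bad labels. We estimate the Gram matrix of their functions $\psi$ with Lemma \ref{sections}. Its diagonal entries are $O(q^{d-3})$. At most $q$ labels share a plane. The sets $H_a\cap H_\eta$ of two such labels are disjoint, so the corresponding entry is $O(q^{d-4})$. If two labels have different planes, then $\eta,a,a'$ are independent, and regularity supplies the rank condition in Lemma \ref{sections}. The four main terms of size $q^{d-4}$ cancel, and the entry is $O(q^{d-5})$. As $\|f\,\overline{f(\cdot+\eta)}\|_2^2\lesssim q^{d-2}$, Bessel's inequality gives
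\[m\eps^2\lesssim q^{6-2d}\,(q^{d-3}+mq^{d-5})\,q^{d-2}=q+m/q.\]
Hence $m\lesssim q\eps^{-2}$, and there are $O(qN\eps^{-2})$ bad labels in all.

\smallskip\noindent\emph{Each label carries little measure.}
We shall discard pairs of total measure $\preceq\eps$, after which each label carries measure $O(\theta\tau)$. This will finish the proof, because $qN\eps^{-2}\theta\tau=q^{-1/2}\eps^{-4}=\eps$.

First consider pairs with $Q(a)=0$. Discard those with $\mu(b+\F a)>\tau$. By \eqref{pi3} they have measure $\preceq1/(\tau M_0)\le\eps$. For a given label, $a$ lies on one of at most two isotropic lines through the origin in $P$. If $\ell$ is that line, then $b\in\eta+\ell=b+\F a$. So the remaining pairs with this label have measure at most $2\theta\tau$. Pairs with $Q(b)=0$ are treated in the same way.

Now suppose that $Q(a)Q(b)\ne0$. The set $\Gamma=\{y\in P:Q(y)=l(y)\}$ is a circle in $P$ through $0,a,\eta$. Its radius is nonzero, since otherwise two of these three points would differ by an isotropic vector. Hence it meets every line in at most two points. If $\mu(\Gamma)\le\tau$, the label carries measure at most $\theta\tau$. We call $(P,l)$ \emph{rich} if $\mu(\Gamma)>\tau$, and discard the corresponding pairs.

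Fix a rich $(P,l)$. For each nonzero $b\in P$, the conditions $a,a+b\in\Gamma$ put $a$ on the line $2a\cdot b=l(b)-Q(b)$, which leaves at most two choices of $a$. So the pairs belonging to $(P,l)$ have measure at most $2\theta\mu(P)$. On the other hand,
\[\sum_{y\ne y'\in\Gamma}\mu(y)\mu(y')\ge\mu(\Gamma)^2-\theta\mu(\Gamma)\ge\tau^2/2.\]
Two distinct nonzero points of $\Gamma$ are linearly independent and determine $(P,l)$. By \eqref{pi3} and $\mu(0)=0$, the discarded measure is therefore at most
\[\frac{4\theta}{\tau^2}\sum_{y,y'}\mu(y)\mu(y')\,\mu(\spn(y,y'))\preceq\frac{\theta q}{\tau^2M_0}=\eps.\qedhere\]
\end{proof}

As a consequence, the popular differences of $E$ carry only a small part of its energy. Put $\beta=2M/(\delta N)\preceq1/A$ and $\kappa=q^{-1/20}$.

\begin{corollary}\label{popular}
$\displaystyle\sum_{a:\,\gamma(a)>\beta}\gamma(a)^2\preceq\kappa A$.
\end{corollary}
\begin{proof}
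Consider the real function
\[\omega(x)=q^2\big(w*\gamma(x)-M/N\big)=\sum_{\zeta\ne0}e(\zeta)\chi(x\cdot\zeta),\qquad e=q^2\widehat w\pi.\]
By Lemma \ref{waves}(a), $|e(\zeta)|\lesssim q\pi(\zeta)$ for $\zeta\ne0$. Expanding the even norms in terms of Fourier coefficients, and using \eqref{sizes} and Lemma \ref{third}, we get
\[\|\omega\|_2^2\lesssim q^2\|\gamma\|_2^2\preceq M_0,\qquad\|\omega\|_4^4\lesssim q^4\|\gamma\|_4^4\preceq qM_0.\]
Also $\ip\omega w=q^2\sum_{\zeta\ne0}|\widehat w|^2\pi\lesssim1$, while the negative part of $\omega$ is at most $q^2M/N\preceq1$. Therefore $\ip{|\omega|}w\preceq1$. Since $\cT$ has symbol $\one_S-q^{-1}$, Theorem \ref{inc} gives
\[|\ip{\cT(\omega u)}{\omega u}|=q^{-2}\Big|\sum_{a,b\ne0}e(a)e(b)\varphi(a,b)\Big|\preceq q^{-1/10}.\]

We now cut out the set $Y=\{|\omega|>q^{3/4}\}$. The fourth moment gives $|Y|\preceq A$ and $\|\one_Y\omega\|_2^2\preceq q^{-1/2}M_0$, and then \eqref{ST} gives $w(Y)\preceq q^{-1}$. Hence
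\[\|\one_Y\omega u\|_1\preceq q^{-3/4}M_0^{1/2},\qquad\|\omega u\|_1\preceq M_0^{1/2}.\]
Let $g=\one_{Y^c}\omega u$. By \eqref{kernel}, $\ip{\cT g}g$ differs from $\ip{\cT(\omega u)}{\omega u}$ by $\preceq q^{-1/4}$. Moreover $q^{-1}\|g\|_2^2\le q^{-1/4}\ip{|\omega|}w\preceq q^{-1/4}$. With $w'=\one_{Y^c}w$, inequality \eqref{key} now gives
\[|\ip\omega{w'}|=|\ip gu|\preceq\kappa.\]

Let $m=1-w(Y)$ be the total mass of $w'$. Since $w\ge w'$,
\begin{align*}
q^{-2}\ip\omega{w'}&\ge\ip{w'*\gamma}{w'}-\frac{mM}N\\
&\ge\frac1M\sum_a\Big(w'(E+a)-\frac{mM}N\Big)^2-w(Y)\frac MN.
\end{align*}
The last term is $\preceq q^{-3}$, so $\sum_a(w'(E+a)-mM/N)^2\preceq\kappa A$. Finally, we have $\delta\gamma(a)\le w'(E+a)+|Y\cap(E+a)|/M$. When $\gamma(a)>\beta$, this implies
\[\frac{\delta\gamma(a)}2\le\Big|w'(E+a)-\frac{mM}N\Big|+\frac{|Y\cap(E+a)|}M.\]
The squares of the last term sum to at most $|Y|^2/M\preceq A/q^2$. The corollary follows.
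\end{proof}

\subsection{Proof of Theorem \ref{Low} for $d\ge7$}
The differences with $\gamma\le\beta$ contribute at most $\beta M\preceq q^2\le q^{-1/2}A$ to $\|\gamma\|_2^2$. So \eqref{sizes} and Corollary \ref{popular} give $A\preceq\kappa A$, which implies \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{Low} for $d=6$}
Now $A=q^2$, $M_0=q^4$ and $\beta\preceq q^{-2}$. The unpopular differences are no longer negligible in $\|\gamma\|_2$. We work with $\bar\gamma$ instead and count triangles, following Shkredov's eigenvalue method \cite{Sh13}.

Split $\bar\gamma=\gamma_1+\gamma_2$, where $\gamma_1=\bar\gamma\one_{\{\bar\gamma\le2\beta\}}$. Put $R_i=\|\gamma_i\|_2^2$ and $R=R_1+R_2$, so that $q^2\preceq R\preceq q^2$. The function $\gamma_2$ is at most twice the average of the dilates of $\tilde\gamma\one_{\{\tilde\gamma>\beta\}}$. By Corollary \ref{popular},
\begin{equation}\label{R2}
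R_2\le4\sum_{\tilde\gamma>\beta}\tilde\gamma^2\le4\sum_{\gamma>\beta}\gamma^2\preceq\kappa q^2.
\end{equation}
If $R_2\ge R/2$, this gives \eqref{goal}. So assume that $R_1\ge R/2$.

Define symmetric matrices on $E\times E$ by $G_i(x,y)=\gamma_i(\tilde x-\tilde y)$. Their sum $G$ is positive semidefinite, because $\bar\gamma$ has nonnegative Fourier transform. Each $\gamma_i$ is invariant under dilations, so $\ip{G_i\one}\one=M\ip{\gamma_i}{\tilde\gamma}=MR_i$. In particular $\ip{G\one}{G_1\one}\ge\|G_1\one\|_2^2\ge MR_1^2$. By the Cauchy--Schwarz inequality for $G$,
\begin{equation}\label{trlow}
\tr(G_1GG_1)\ge\frac{\ip{GG_1\one}{G_1\one}}M\ge\frac{\ip{G\one}{G_1\one}^2}{M\ip{G\one}\one}\ge\frac{R_1^4}R\succeq q^6.
\end{equation}
We bound the same trace from above. By \eqref{R2},
\[\tr(G_1G_2G_1)\le4\beta^2M^2R_2\preceq\kappa q^6.\]
Let $\nu(z,z')$ be the number of $x\in E$ with $\tilde x+z,\tilde x+z'\in\tilde E$, and put $h=\gamma_1^2$. Then $\tr G_1^3=\sum_{z,z'}\nu(z,z')\gamma_1(z)\gamma_1(z')\gamma_1(z-z')$ and $\|\nu\|_2^2=M^3\|\tilde\gamma\|_3^3$. Hence
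\begin{equation}\label{trup}
(\tr G_1^3)^2\le M^3\|\tilde\gamma\|_3^3\cdot2\beta\sum_{z,z'}h(z)h(z')\bar\gamma(z-z').
\end{equation}

If $z\ne0$, the points $x\in E$ with $\tilde x+z\in\tilde E$ lie in a hyperplane, so $\tilde\gamma(z)\preceq q^{-1}$ by Lemma \ref{waves}(a). With \eqref{R2}, this gives
\[\|\tilde\gamma\|_3^3\preceq1+\beta\|\tilde\gamma\|_2^2+q^{-1}\kappa q^2\preceq\kappa q.\]
Next, $\tilde\gamma(z)\le M\delta^{-2}\sum_{\tilde x-\tilde y=z}w(x)w(y)$. Average this last sum over the dilates of $z$. The Fourier transform of the average equals $1$ at the origin, and is $O(q^{-1})$ elsewhere by Lemma \ref{waves}(b). Since $\|h\|_1=R_1\preceq q^2$ and $\|h\|_2^2\le4\beta^2R_1\preceq q^{-2}$, we get
\[\sum_{z,z'}h(z)h(z')\bar\gamma(z-z')\preceq M\big(q^{-7}\|h\|_1^2+q^{-1}\|h\|_2^2\big)\preceq q.\]
Thus \eqref{trup} gives $\tr G_1^3\preceq\kappa^{1/2}q^6$. Comparing with \eqref{trlow}, we obtain \eqref{goal}. \qed

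\section{Level sets in high dimensions}\label{high}
In this section we prove Theorem \ref{High}. We cover much of $E$ by well separated sets of small doubling, and show that they carry little mass. Put $n=N^{1/2}$. The letter $C$ denotes absolute constants.

\subsection{Sets of small doubling}
Let $K\ge2$. We call $Z\subset\F^d$ a \emph{$K$-cell} if $|Z|\ge n/K$ and $|Z+Z|\le Kn$. We write $Z\sim_KZ'$ if $|Z+Z'|\le Kn$. Both notions are invariant under translations and under a common nonzero dilation.

We use three standard results, all of which can be found in \cite[Chapters 2 and 6]{TV}. The first is Ruzsa's inequality $|X+X''||X'|\le|X+X'||X'+X''|$. The second is the Pl\"unnecke--Ruzsa inequality: if $|X+X|\le K|X|$, then a sum of $m$ sets $\pm X$ has at most $K^m|X|$ elements. The third is the Balog--Szemer\'edi--Gowers theorem: a set $X$ with additive energy at least $|X|^3/K$ has a subset $Z$ with $|Z|\ge K^{-C}|X|$ and $|Z+Z|\le K^C|X|$.

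The first two give the following rules for $K$-cells. The hypotheses have parameter $K$, and the conclusions have parameter $K^C$.
\begin{enumerate}
\item[(R1)] If $Z\sim Z'$ and $Z'\sim Z''$, then $Z\sim Z''$.
\item[(R2)] If $Z\sim Z'$, then each of $Z+Z'$, $Z-Z'$ and $Z+Z-Z$ is a cell and is $\sim Z$.
\item[(R3)] If $|Z\cap(Z'+x)|\ge n/K$ for some $x$, then $Z\sim Z'$. Hence also $Z\sim Z'$ if $\|\one_Z*\one_{Z'}\|_2^2\ge n^3/K$.
\end{enumerate}

Call two sets $Z,Z'$ \emph{$K$-dual} if the matrix $(n^{-1}\chi(-x\cdot y))_{x\in Z,\,y\in Z'}$ has operator norm at least $1/K$. This property survives if either set is translated or enlarged.

\begin{lemma}\label{dual}
Let $Z,Z',Z''$ be $K$-cells. If $Z$ is $K$-dual to both $Z'$ and $Z''$, then $Z'\sim_{K^C}Z''$.
\end{lemma}
\begin{proof}
Let $\cF g=\widehat g/n$, a unitary operator. Choose a unit vector $g$ supported on $Z$ with $\|\one_{Z'}\cF g\|_2\ge1/K$, and let $h'=\cF^{-1}(\one_{Z'}\cF g)$. Then
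\[\|\one_Zh'\|_2\ge\ip{h'}g\ge K^{-2},\qquad|\cF h'|\le(K/n)^{1/2}\one_{Z'}.\]
Construct $h''$ from $Z''$ in the same way. We have $\sum_{a\in Z-Z}\|h'\,h''(\cdot+a)\|_2^2\ge K^{-8}$. So for some $a$, by Plancherel's theorem,
\[K^{-C}n^{-1}\le\|h'\,h''(\cdot+a)\|_2^2\le K^2n^{-4}\|\one_{Z'}*\one_{Z''}\|_2^2.\]
Now apply (R3).
\end{proof}

\subsection{Selection of the cells}
Suppose that $E$ contradicts Theorem \ref{High}. By \eqref{ST}, $M\ge n$. Any $E'\subset E$ with $|E'|\ge M/2$ is a $\delta'$-level set with $\delta'\ge\delta/2$. By the first part of Lemma \ref{En}, its additive energy is at least $q^{-3k}|E'|^3$. So $E'$ contains a $K_0$-cell with at least $M/K_0$ points, where $K_0=q^{C_0k}$ and $C_0$ is an absolute positive integer.

Let $D$ be a large absolute constant, and put $K_{m+1}=K_m^{2D+3}$. We go through the stages $m=10C_0k,\dots,1,0$, in decreasing order. At stage $m$ we remove from the remaining part of $E$, one at a time and for as long as possible, $K_m$-cells with at least $q^{m/10}M/K_0$ points. In the end fewer than $M/2$ points are left. So some stage $m$ removes $\gtrsim M$ points. Fix that stage and put $K=K_m$. At most $K_0$ cells are removed in it.

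Call two of these cells adjacent if $Z\sim_{K^D}Z'$. By Ruzsa's inequality, the union of a cell and all its neighbours is a $K_{m+1}$-cell. This union has fewer than $q^{(m+1)/10}M/K_0$ points: either it survived stage $m+1$, or $m$ is the first stage and this number exceeds $M$. So it consists of fewer than $q^{1/10}$ cells, and the adjacency graph can be coloured with at most $q^{1/10}$ colours. Choosing one colour, we obtain at most $K$ pairwise nonadjacent $K$-cells $Z_i\subset E$ with
\begin{equation}\label{mass}
w\Big(\bigcup_iZ_i\Big)\gtrsim\delta q^{-1/10}\ge q^{-1/5}.
\end{equation}
Since $\log_qK\le C_0k(2D+3)^{10C_0k}$, we can choose $C_1$ so that the hypothesis on $F$ ensures
\begin{equation}\label{Fbig}
|F|\ge K^{27}n.
\end{equation}

Put $\eps=K^{-12}$, and define
\[Z_i^*=Z_i+Z_i-Z_i,\qquad\omega_i=\frac1{|Z_i|}\sum_{a\in Z_i}\one_{Z_i+Z_i-a}.\]
Then $\one_{Z_i}\le\omega_i\le\one_{Z_i^*}$. If $D$ is large, (R1)--(R3) show that $|Z_i^*\cap Z_{i'}^*|\le\eps n$ for $i\ne i'$. So the set $Y$ of points lying in more than one $Z_i^*$ satisfies $|Y|\le\eps K^2n$. Finally, let
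\[\Lambda_i=\Big\{\lambda\in\F^*:\ \max_y\Big|\sum_x\omega_i(x)\chi(\lambda Q(x)+x\cdot y)\Big|\ge\eps n\Big\}.\]
Let $E_1$ be the union of the cells with $|\Lambda_i|\le q^{1/2}$, and $E_2$ the union of the others. We shall show that $w(E_1)\lesssim q^{-1/4}$ and $w(E_2)\lesssim q^{-1}$. This contradicts \eqref{mass}.

\subsection{Estimate of $w(E_1)$}
Let $g=\one_{E_1}u$, so that $\|g\|_1^2\le M\le Kn$. If $\lambda-\lambda'\notin\Lambda_i\cup\{0\}$, expanding the kernels gives
\[|\ip{\omega_iU_\lambda g}{U_{\lambda'}g}|\le N^{-1}\|g\|_1^2\,\eps n\le\eps K.\]
For the other pairs $(\lambda,\lambda')$ we use $2|U_\lambda g||U_{\lambda'}g|\le|U_\lambda g|^2+|U_{\lambda'}g|^2$. For each cell of $E_1$, this yields
\[\ip{\omega_i}{|\cT g|^2}\le2q^{-3/2}\sum_{\lambda\ne0}\ip{\omega_i}{|U_\lambda g|^2}+\eps K.\]
We sum over these cells, using $\sum_i\omega_i\le1+K\one_Y$, the unitarity of $U_\lambda$, and $|U_\lambda g|^2\le K/n$. The result is
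\[\|\one_{E_1}\cT g\|_2^2\lesssim q^{-1/2}w(E_1)+\eps K^4\le q^{-1/2}w(E_1)+q^{-2}.\]
By \eqref{key}, $w(E_1)^2\le q^{-1}w(E_1)+w(E_1)^{1/2}\|\one_{E_1}\cT g\|_2$. Hence $w(E_1)\lesssim q^{-1/4}$.

\subsection{Estimate of $w(E_2)$}
Let $Z_i$ be a cell of $E_2$. We first show that
\begin{equation}\label{orth}
\|\one_{Z_i^*}\cT\one_{Z_{i'}^*}\|\le\eps\qquad\text{for }i'\ne i.
\end{equation}
In this argument, cells, duality and $\sim$ all have parameter $K^C$, with $C$ independent of $D$.

Let $\lambda\in\Lambda_i$. The sum in the definition of $\Lambda_i$ is $|Z_i|^{-1}$ times a bilinear form in $z\in Z_i+Z_i$ and $a\in Z_i$, with kernel $\chi(-2\lambda z\cdot a)$ and unimodular coefficients. Therefore $Z_i+Z_i$, and hence $Z_i^*$, is dual to the dilate $2\lambda Z_i$. By Lemma \ref{dual}, $\lambda Z_i\sim\lambda'Z_i$ for all $\lambda,\lambda'\in\Lambda_i$. By (R2), also $(\lambda-\lambda')Z_i\sim\lambda Z_i$ if $\lambda\ne\lambda'$.

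We now use a pigeonhole argument from sum-product theory (compare \cite{BKT}). Let $t\ne0$. Since $|\Lambda_i|^2>q$, the map $(\lambda,\lambda')\mapsto\lambda+t\lambda'$ is not injective on $\Lambda_i^2$. So $\lambda_1-\lambda_2=t(\lambda_3-\lambda_4)\ne0$ for some $\lambda_1,\dots,\lambda_4\in\Lambda_i$. By (R1), $(\lambda_1-\lambda_2)Z_i\sim(\lambda_3-\lambda_4)Z_i$. In other words, $tZ_i\sim Z_i$ for every $t\ne0$.

If \eqref{orth} fails, then $\|\one_{Z_i^*}U_t\one_{Z_{i'}^*}\|\ge\eps$ for some $t\ne0$. This says that $Z_i^*$ is dual to $2tZ_{i'}^*$. For $\lambda\in\Lambda_i$, Lemma \ref{dual} then gives $2tZ_{i'}^*\sim2\lambda Z_i\sim2tZ_i$. Hence $Z_{i'}\sim Z_i$. For large $D$ this means that the two cells are adjacent, a contradiction. This proves \eqref{orth}.

The diagonal terms are handled by translation. By \eqref{kernel}, the operator $B_i=\one_{Z_i+Z_i}\cT\one_{Z_i+Z_i}$ satisfies $\|B_i\|_{HS}\le K$. By the last part of Lemma \ref{waves} and \eqref{Fbig}, there is $a_i\in Z_i$ with
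\[|\ip{B_iu_{-a_i}}{u_{-a_i}}|^2\le\frac{K^2N}{|F||Z_i|}\le\eps^2.\]
The set $V_i=Z_i+Z_i-a_i$ then satisfies $Z_i\subset V_i\subset Z_i^*$ and $|\ip{\cT\one_{V_i}u}{\one_{V_i}u}|\le\eps$.

Let $V=\bigcup V_i$ and $g_0=\sum\one_{V_i}u$, where $i$ runs over the cells of $E_2$, and let $g=\one_Vu$. The last bound and \eqref{orth} give $|\ip{\cT g_0}{g_0}|\le\eps K^2$. Also
\[\|g_0-g\|_1\le K|Y|^{1/2}\le\eps^{1/2}K^2n^{1/2},\qquad\|g\|_1\le\|g_0\|_1\le K^2n^{1/2}.\]
By \eqref{kernel}, it follows that $|\ip{\cT g}g|\lesssim\eps^{1/2}K^4\le q^{-2}$. Now \eqref{key} gives $w(V)^2\lesssim q^{-1}w(V)+q^{-2}$. Thus $w(E_2)\le w(V)\lesssim q^{-1}$, and Theorem \ref{High} is proved. \qed

\end{document}
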